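# Second-order weak convergence of a finite element method for stochastic PDEs with multiplicative space-time white noise on metric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the numerical approximation of parabolic stochastic PDEs with nonlinear multiplicative space-time white noise on metric graphs. The graph may have unbounded edges, and the coefficients of the operator may be rough and unbounded. Even on an interval, for mesh size $h$ and time step of order $h^2$, the known strong and weak orders in $h$ are $1/2$ and $1$. We prove that a fully discrete linear finite element method attains every weak order below $2$, at the cost of the standard methods. It uses the Crank–Nicolson rule, and it interpolates the drift, the variance of the noise and the observable at the nodes. The exponent $2$ cannot be improved for this method.

## 1. Introduction

A metric graph $\Gamma$ is a finite family of intervals $I_k$, bounded or not, joined at their endpoints. Stochastic PDEs on such graphs model reaction and transport in networks [KS21]. They also arise as limits of stochastic reaction–diffusion equations in a fast planar Hamiltonian flow [CF19]. The motion along the edges is generated by
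$$\mathcal Lf=\frac1{2\beta_k}\frac{d}{dz}\Big(\alpha_k\frac{df}{dz}\Big)\quad\text{on }I_k,$$
with Kirchhoff conditions at the vertices. We consider
$$\partial_tu=\mathcal Lu+b(u)+g(u)\,\partial_tW,\qquad u(0)=u_0,\tag{1.1}$$
driven by space-time white noise, and ask how accurately the statistics of $u(T)$ can be computed on a given mesh.

Finite elements on graphs were developed in [AB18, BKKS24], and time discretizations of (1.1) in [CS24, CLS26]. Our starting point is the work of Cui, Kovács and Sheng [CKS26]. For trace-class noise, they prove strong convergence of a spatial discretization as three parameters are sent to their limits in turn. They leave fully discrete schemes, and more general graphs and operators, to future work.

White noise creates an obstacle that is already present on an interval: the solution is as rough in space as Brownian motion. With time step $\tau$, standard schemes have strong error $h^{1/2}+\tau^{1/4}$ [Gy99, Wa05], and this is optimal [DG01]. The weak error theory [De11, AL16, HJK16, BD18, CJK19] gives twice these orders, up to an arbitrarily small loss. That is sharp for spectral Galerkin approximations [CJK19]. Higher orders have been reached for *additive* noise [JK09, DGK24, AGK25]; see also [Br22]. For nonlinear $g$, we know of no scheme proved to have weak order above $1$ in space or above $1/2$ in time.

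Our main result, Theorem 4.1, passes both thresholds. For $\tau\le c_1h^2$ and every $\kappa>0$,
$$\big|\mathbb E\varphi_h(U^N)-\mathbb E\varphi(u(T))\big|\le C_\kappa h^{2-\kappa}.\tag{1.2}$$
Here $U^N$ is the numerical solution and $\varphi_h$ is a nodal quadrature of the observable $\varphi$. The weak order is thus four times the classical strong order. A sample with bias $\delta$ costs about $\delta^{-3/2}$ operations, instead of $\delta^{-3}$ at weak order one.

The mechanism is as follows. The fluctuations of $u$ below the mesh scale have variance of order $h$, and losing them causes a first-order bias in every nonlinear term. At the nodes, however, the Crank–Nicolson finite element kernel reproduces this variance up to $O(h^2)$. The scheme therefore evaluates nonlinear functions only at nodes. The difficulty is to show that the cancellation survives when the variance of the noise depends on the rough solution.

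The proof has three steps. Section 5 establishes kernel estimates and reduces (1.1) to a finite-dimensional comparison equation. Section 6 bounds three derivatives of the Kolmogorov function of that equation in the direction of point masses. Section 7 proves that each interpolated nonlinearity is consistent to second order in expectation.

Several ingredients come from earlier work:

- We compare the scheme with a process that has the exact semigroup and the numerical coefficients, as in [CJK19].
- Nodal interpolation of nonlinearities is the product approximation of [CGMS81].
- Nodal superconvergence goes back to [DD74].
- The special role of the Crank–Nicolson rule for Gaussian fluctuations appears in [DG01, Wa05, BRSV08].
- Graph truncation and the resolvent approach follow [CKS26].

## 2. Preliminaries

### 2.1. Notation

On each edge we use the scale coordinate $x=\int 2\,dz/\alpha_k$. Derivatives on $\Gamma$, lengths $|J|$ and the path distance $d$ refer to this coordinate. Put
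$$\varrho=\alpha_k\beta_k/2,\qquad m=\beta_k\,dz=\varrho\,dx,\qquad \mathcal E(f,\psi)=\int_\Gamma f'\psi'\,dx .$$
Then $\mathcal Lf=f''/\varrho$ is the self-adjoint operator on $L^2(m)$ associated with the form $\mathcal E$ on continuous functions. We write $\mathcal E(f)=\mathcal E(f,\bar f)$, $\|\cdot\|_q$ for the norm of $L^q(m)$, and $\langle f,\psi\rangle=\int f\psi\,dm$.

For a functional $\Theta$, the norm $\|\Theta\|_{C^n}$ is the supremum of $|D^j\Theta(w)[k_1,\dots,k_j]|$ over $0\le j\le n$, all $w$, and all $\|k_i\|_\infty\le1$.

The mesh size $h$ is small, and constants $C,c$ do not depend on it. We write $a\preceq a'$ if $|a|\le C_\kappa h^{-\kappa}a'$ for every $\kappa>0$, uniformly in times and positions. A quantity is *negligible* if it is $O(h^n)$ for every $n$. A function is *localized at distance $D$ from $y$* if, for every $\kappa>0$, it is negligible where $d(\cdot,y)\ge h^{-\kappa}D$. Finally,
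$$\epsilon=h^8,\quad L(r)=\sqrt{r+\epsilon},\quad \vartheta(r)=\min\{1,h/L(r)\},\quad \|f\|_{(r)}=\|f\|_1+L(r)\|f\|_\infty .$$
Note that $\|f\|_2^2\le\|f\|_{(r)}^2/L(r)$.

### 2.2. Mathematical setting

The noise $W$ is white with intensity $dt\,m(dx)$, and $(\mathcal F_t)$ is its filtration.

**Assumption 2.1.** The graph is connected and has finitely many edges. In the coordinate $x$, each edge is either a compact interval joining two distinct vertices or the half-line $[0,\infty)$. Moreover:

1. $\varrho\ge c_0>0$;
2. $\varrho\in L^q_{\rm loc}(\Gamma)$ for all $q<\infty$;
3. on each half-line, $\varrho(x)\le C(1+m([0,x]))$ for $x\ge1$.

This covers all measurable $\alpha_k,\beta_k$ bounded above and away from zero. For the Hamiltonian graphs of [CF19, CKS26], it covers the logarithmic singularities at saddles and the growth along the unbounded edge. It excludes the vertices at local extrema, unless $\alpha_k$ is regularized there as in [CKS26].

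**Assumption 2.2.** The functions $b,g$ are smooth, with bounded derivatives of every order $\ge1$. The datum $u_0$ is bounded and Lipschitz.

We treat two kinds of observables:
$$\text{(a)}\ \ \varphi(w)=\Phi\Big(\int f(x,w(x))\,m(dx)\Big),\qquad\qquad\text{(b)}\ \ \varphi(w)=f(w(y_0)).$$
In (a), $f$ is vector-valued, measurable in $x$, and zero for $x$ outside a bounded set. In both cases $\Phi$ and $f$ are smooth in the state variable, and all their derivatives have polynomial growth, uniformly in $x$.

## 3. Heat kernel and well-posedness

Let $\Gamma^R$ be obtained by cutting each half-line at the point where $m([0,x])=R$, with a Neumann condition there. The estimates of this section hold on $\Gamma$ and on $\Gamma^R$, uniformly for large $R$.

Since $\varrho\ge c_0$, for $\delta$ in any bounded subset of $(0,\infty)$ we have
$$\|f\|_\infty^2\le C\big(\delta^{-1}\|f\|_2^2+\delta\,\mathcal E(f)\big).\tag{3.1}$$
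Hence $S_t=e^{t\mathcal L}$ satisfies $\|S_t\|_{L^2\to L^\infty}\le Ct^{-1/4}$ on bounded time intervals. Davies' method [Da89, Section 3.2] applies because $|\psi'|^2/\varrho\le1/c_0$ for $1$-Lipschitz $\psi$. Together with the spectral theorem, it gives the following bounds for the sub-Markov kernel $p_t$ of $S_t$:
$$0\le p_t(x,y)\le Ct^{-1/2}e^{-c\,d(x,y)^2/t},\qquad|\partial_tp_t(x,y)|\le Ct^{-3/2}.\tag{3.2}$$
On an interval $J$ of an edge, with $\mathcal If$ the linear interpolant at its endpoints,
$$\sup_J|f'|\le2\|f\|_\infty/|J|+|f''|(J),\qquad \sup_J|f-\mathcal If|\le|J|\,|f''|(J),\tag{3.3}$$
where $|f''|(J)$ is the total variation of $f''$ in the interior of $J$.

We also use the singular Gronwall lemma: if $\phi(t)\le a(t)+C\int_0^t(t-s)^{-1/2}\phi(s)\,ds$, then $\phi(t)\le a(t)+C'\int_0^t(t-s)^{-1/2}a(s)\,ds$.

By (3.2) and Picard iteration [Wa86], (1.1) has a unique mild solution
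$$u(t,y)=S_tu_0(y)+\int_0^t\!\!\int p_{t-s}(y,x)\big[b(u(s,x))\,ds\,m(dx)+g(u(s,x))\,W(ds,dx)\big],$$
and its moments are bounded on $[0,T]\times\Gamma$.

## 4. Approximation strategy and convergence result

### 4.1. Truncated finite element approximation

Take $R=\log^3(1/h)$. Unless stated otherwise, we now work on $\Gamma^R$. Assumption 2.1 gives
$$m(\Gamma^R)\preceq1,\qquad m(J)\preceq|J|\quad\text{for intervals with }|J|\ge\epsilon .$$

Divide each edge into cells with lengths in $[h/2,h]$. Let $\mathbb V_h$ be the space of continuous piecewise linear functions, $\phi_v$ the hat function of the node $v$, and $\mathcal If=\sum_vf(v)\phi_v$. Let $P_h$ be the $L^2(m)$-projection onto $\mathbb V_h$, and $\mathcal L_h$ the operator of $\mathcal E$ on $\mathbb V_h$.

The eigenvalues of $-\mathcal L_h$ are at most $48/(c_0h^2)$. Let
$$\tau=T/N\le c_1h^2,\qquad c_1=\min\{1,c_0/48\},\qquad t_n=n\tau .$$
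Starting from $U^0=P_hu_0$, define $U^{n+1}\in\mathbb V_h$ by requiring, for all $\psi\in\mathbb V_h$,
$$\langle U^{n+1}-U^n,\psi\rangle+\frac\tau2\mathcal E(U^{n+1}+U^n,\psi)=\tau\langle\mathcal Ib(U^n),\psi\rangle+\int_{t_n}^{t_{n+1}}\!\!\!\int\psi\sqrt{\mathcal I[g^2(U^n)]}\;W(ds,dx).\tag{4.1}$$
Given $U^n$, the noise term is sampled by one independent two-dimensional Gaussian vector per cell. A step therefore costs a bounded number of operations per node.

The discrete observables are
$$\text{(a)}\ \ \varphi_h(w)=\Phi\Big(\int\sum_v\phi_v(x)f(x,w(v))\,m(dx)\Big),\qquad\text{(b)}\ \ \varphi_h(w)=\sum_v\phi_v(y_0)f(w(v)).$$

**Theorem 4.1.** *Let Assumptions 2.1 and 2.2 hold, and let $\varphi$ be of type (a) or (b). For every $\kappa>0$ there is $C_\kappa$ such that, for all small $h$ and all $\tau=T/N\le c_1h^2$,*
$$\big|\mathbb E\varphi_h(U^N)-\mathbb E\varphi(u(T))\big|\le C_\kappa h^{2-\kappa}.$$

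### 4.2. Comparison equation

Let $(\lambda_j,e_j)$ be the eigenpairs of $-\mathcal L$ on $\Gamma^R$. Put
$$\mathbb S=\operatorname{span}\{e_j:\lambda_j\le\epsilon^{-2}\},\qquad\tilde p_r^x(y)=\tilde p_r(y,x)=\sum_{\lambda_j\le\epsilon^{-2}}e^{-\lambda_j(r+\epsilon)}e_j(y)e_j(x).$$
The comparison equation, used only in the analysis, is the following SDE in $\mathbb S$:
$$d\tilde u=\mathcal L\tilde u\,dt+\int\tilde p_0^x\big[b(\tilde u(x))\,dt\,m(dx)+g(\tilde u(x))\,W(dt,dx)\big],\qquad\tilde u_0=\int\tilde p_0^xu_0(x)\,m(dx).$$

**Proposition 4.2.** *It suffices to prove Theorem 4.1 with $u$ replaced by $\tilde u$, for $h$-dependent $b,g,f$ satisfying, for every $n\ge1$,*
$$|b|+|g|\preceq1,\qquad|b^{(n)}|+|g^{(n)}|\le C_n,\qquad|f^{(n-1)}|\preceq1.\tag{4.2}$$

We assume (4.2) in the rest of this section and in Sections 6 and 7. Let $\nu=m$ in case (a) and $\nu=\delta_{y_0}$ in case (b). Then, for all $n\ge0$ and $a\ge1$,
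$$\|\varphi\|_{C^n}\preceq1,\qquad\|D^a\varphi[k_1,\dots,k_a]\|_{C^n}\preceq\|k_1\|_{L^1(\nu)}\prod_{i\ge2}\|k_i\|_\infty.\tag{4.3}$$

Let $\tilde u^{t,w}$ be the solution started from $w$ at time $t$, and define
$$\mathcal K(t,w)=\mathbb E\varphi(\tilde u_T^{t,w}),\qquad\mathcal K_1(t,w;x)=D\mathcal K(t,w)[\tilde p_0^x],\qquad\mathcal K_2(t,w;x)=D^2\mathcal K(t,w)[\tilde p_0^x,\tilde p_0^x].$$
Since $\mathbb S$ is finite-dimensional, $\mathcal K$ is smooth in $w$ and solves the backward Kolmogorov equation. Suppose that $Y_t=w$ and
$$dY=\mathcal LY\,dr+\int\tilde p_0^x\,\mathcal N(dr,dx),\qquad\mathcal N(dr,dx)=\mathfrak b_r(x)\,dr\,m(dx)+\mathfrak g_r(x)\,W(dr,dx),\tag{4.4}$$
with bounded predictable $\mathfrak b,\mathfrak g$. Writing $\sigma=\mathfrak g^2$, Itô's formula gives
$$\mathbb E\varphi(Y_T)-\mathcal K(t,w)=\mathbb E\int_t^T\!\!\!\int\Big[\mathcal K_1(r,Y_r;x)\big(\mathfrak b_r-b(Y_r)\big)(x)+\tfrac12\mathcal K_2(r,Y_r;x)\big(\sigma_r-g^2(Y_r)\big)(x)\Big]m(dx)\,dr.\tag{4.5}$$

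**Proposition 4.3.** *Let $\pi_t(y)=\int|\tilde p_{T-t}(y,x)|\,\nu(dx)$. For $j=1,2$ and $0\le s\le t\le T$,*
$$\|\mathcal K_j(t,\cdot\,;y)\|_{C^2}+\big\|D\mathcal K_j(t,\cdot\,;y)[\tilde p^x_{t-s}]\big\|_{C^2}\preceq L(T-t)^{-2}\big(1+\pi_t(y)\big).$$

### 4.3. Local consistency

Set $U_t=U^{\lfloor t/\tau\rfloor}$. Define $\mathcal N$ as in (4.4), with
$$\mathfrak b_s=\mathcal Ib(U_s),\qquad\sigma_s=\mathcal I[g^2(U_s)],\qquad \mathfrak g_s=\sqrt{\sigma_s},$$
and let $Y$ solve (4.4) with $Y_0=\tilde u_0$.

Put $\mathsf R(\xi)=\frac{1-\xi/2}{1+\xi/2}$ and $\mathsf B(\xi)=\frac1{1+\xi/2}$. For $n=\lfloor t/\tau\rfloor$ and $j=\lfloor s/\tau\rfloor$, let $p_t^h$ and $p^h_{t,s}$ be the symmetric kernels of
$$\mathsf R(-\tau\mathcal L_h)^nP_h\qquad\text{and}\qquad\mathsf R(-\tau\mathcal L_h)^{n-1-j}\,\mathsf B(-\tau\mathcal L_h)P_h,$$
with $p^h_{t,s}=0$ if $j=n$. For $s\le t$ define
$$\begin{aligned}U_{t,s}(y)&=\langle p_t^h(y,\cdot),u_0\rangle+\int_0^s\!\!\int p^h_{t,r}(y,x)\,\mathcal N(dr,dx),\\ Y_{t,s}(y)&=\langle\tilde p_t(y,\cdot),u_0\rangle+\int_0^s\!\!\int\tilde p_{t-r}(y,x)\,\mathcal N(dr,dx).\end{aligned}$$
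Then $U_{t,t}=U_t$ and $Y_{t,t}=Y_t$. For $F:\mathbb R\to\mathbb R$, put
$$\Delta_{t,s}F(y)=\sum_v\phi_v(y)F(U_{t,s}(v))-F(Y_{t,s}(y)).$$

Let $\mathbf k_{s,x}=(\tilde p_{t-s}(\cdot,x),\,p^h_{t,s}(\cdot,x))$. A functional $\Psi$ on $\mathbb S\times\mathbb V_h$ is *admissible at time $t$* if $\|\Psi\|_{C^1}\preceq1$ and $\|D\Psi[\mathbf k_{s,x}]\|_{C^2}\preceq1$ for all $s\le t$ and all $x$.

**Proposition 4.4.** *If $\Psi$ is admissible at time $t$, and $F$ and all its derivatives are $\preceq1$, then*
$$\mathbb E\big[\Psi(Y_t,U_t)\,\Delta_{t,t}F(y)\big]\preceq h^2/L(t).$$

**Proof of Theorem 4.1.** The two differences in (4.5) are $\Delta_{r,r}b(x)$ and $\Delta_{r,r}g^2(x)$. By Proposition 4.3, $\mathcal K_j(r,\cdot\,;x)$ is admissible after division by $L(T-r)^{-2}(1+\pi_r(x))$. Also $\|\pi_r\|_1\preceq1$ by (5.1) below. Proposition 4.4 gives
$$\mathbb E\varphi(Y_T)-\mathbb E\varphi(\tilde u_T)\preceq h^2\int_0^TL(T-r)^{-2}L(r)^{-1}\,dr\preceq h^2.$$

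It remains to compare $\varphi_h(U_T)$ with $\varphi(Y_T)$. In case (b), apply Proposition 4.4 with $\Psi=1$.

In case (a), write $\varphi=\Phi\circ X$ and $\varphi_h=\Phi\circ X_h$. The difference is
$$\sum_i\Psi_i(Y_T,U_T)\int\Delta_{T,T}[f_i(x,\cdot)](x)\,m(dx),\qquad\Psi_i(w,w')=\int_0^1\partial_i\Phi\big((1-\theta)X(w)+\theta X_h(w')\big)\,d\theta .$$
For $k\in\mathbb V_h$ we have $\sum_v|k(v)|\,\|\phi_v\|_1\preceq\|k\|_1$. Hence each $\Psi_i$ is admissible by (5.1), and Proposition 4.4 applies once more. ∎

## 5. Kernel estimates and error analysis of the truncations

### 5.1. Kernel estimates

**Lemma 5.1.** *Let $0\le s\le t\le T$ and $r=t-s\le r'\le T$. The kernels $\tilde p_r(y,\cdot)$ and $p^h_{t,s}(y,\cdot)$ are localized at distances $L(r)$ and $L(r)+h$ from $y$, respectively. Moreover,*
$$\|\tilde p_r(y,\cdot)\|_{(r)}+\|p^h_{t,s}(y,\cdot)\|_{(r)}\preceq1,\tag{5.1}$$
$$\|\tilde p_{r'}(y',\cdot)-\tilde p_r(y,\cdot)\|_{(r)}\preceq\min\big\{1,\big(h+d(y,y')+\sqrt{r'-r}\big)/L(r)\big\},\tag{5.2}$$
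$$\|p^h_{t,s}(y,\cdot)-\tilde p_r(y,\cdot)\|_{(r)}\preceq\vartheta(r)^2.\tag{5.3}$$
*The same holds for $p_t^h$, with $r=t$. Finally, for $k=\tilde p_r(y,\cdot)$ and for $k=p^h_{t,s}(y,\cdot)$,*
$$\|k\|_1^2+\|k\|_2^2\le Cr^{-1/2}.\tag{5.4}$$

*Proof.* Up to a negligible error, a function localized at distance $D$ has $L^1$ norm $\preceq D$ times its supremum. It is therefore enough to prove localization and pointwise bounds.

*Step 1: the comparison kernel.* We have $|\tilde p_r-p_{r+\epsilon}|\le e^{-1/(2\epsilon)}\sup p_{\epsilon/2}$, which is negligible. So (3.2) gives localization, (5.1) and (5.4) for $\tilde p_r$, and also $\|\tilde p_r(y,\cdot)\|_1\le C$.

On each edge $p_t''=\varrho\,\partial_tp_t$. Apply (3.3) on intervals of length comparable to $\sqrt t$, and on cells. For $t\ge\epsilon$ this gives
$$\partial_xp_t\preceq t^{-1},\qquad p_t(\cdot,y)-\mathcal Ip_t(\cdot,y)\preceq h^2t^{-3/2}.\tag{5.5}$$
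Together with (3.2), this proves (5.2) when the minimum is less than $1$. Otherwise (5.2) follows from (5.1).

*Step 2: size and localization of the discrete kernels.* Let $\bar p_r$ be the kernel of $e^{r\mathcal L_h}P_h$. By (3.1) and the bound on $\mathcal L_h$, we have $\bar p_r(x,x)\le C(r+h^2)^{-1/2}$.

The discrete kernels have symbols $\mathsf R(\tau\lambda)^i\mathsf B(\tau\lambda)^a$, with $a\in\{0,1\}$ and $i\le r/\tau\le i+2$. On the spectrum $0\le\tau\lambda\le1$, and $0\le\mathsf R(\xi)\le e^{-\xi}$ on $[0,1]$. Hence both their supremum and their squared $L^2$ norm are at most $C(r+h^2)^{-1/2}$.

Put $a_z=\mathcal E+z\langle\cdot,\cdot\rangle$ and $\|f\|_z^2=\mathcal E(f)+|z|\|f\|_2^2$. Then
$$|a_z(f,\bar f)|\ge c\|f\|_z^2\tag{5.6}$$
for $|\arg z|\le3\pi/4$. It also holds on $\mathbb V_h$ for $|z|\ge2\|\mathcal L_h\|$. Let $G_z$ and $G_z^h$ be the kernels of $(z-\mathcal L)^{-1}$ and $(z-\mathcal L_h)^{-1}P_h$.

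We use the argument of [CT73]. Suppose that (5.6) holds and $c\le|z|\le Ch^{-2}$. Put $\eta=h^\kappa|z|^{1/2}$, and for $f\in\mathbb V_h$ put $f^\pm=\mathcal I(e^{\pm\eta d(\cdot,y)}f)$. A cell $J=[v,w]$ contributes to $a_z(f^-,\overline{f^+})-a_z(f,\bar f)$ the term
$$a_z^J(\phi_v,\phi_w)\big[(e^{\delta}-1)f(v)\overline{f(w)}+(e^{-\delta}-1)f(w)\overline{f(v)}\big],\qquad|\delta|\le\eta h,$$
where the entry of the element matrix satisfies $a^J_z(\phi_v,\phi_w)\preceq1/h$. The bracket is at most $C\eta h|f(v)-f(w)|\max_J|f|+C\eta^2h^2\max_J|f|^2$. The sum over cells is therefore $\preceq\eta\,\mathcal E(f)^{1/2}\|f\|_2+\eta^2\|f\|_2^2$. For small $h$, this is at most half the right side of (5.6).

Choose $f$ with $f^-=G_z^h(\cdot,y)$. Then $\|f\|_z^2\le C|f^+(y)|\le C\|f\|_\infty\le C\|f\|_z$. Thus $|G_z^h(x,y)|\le Ce^{-\eta d(x,y)}$.

Now represent the discrete kernel by Cauchy's formula in $\lambda=-z$, along the boundary of
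$$\{|\lambda|\le(r+h^2)^{-1}\}\cup\{|\arg\lambda|\le\pi/4,\ |\lambda|\le C_1h^{-2}\},$$
with $C_1$ large. The symbol is holomorphic and uniformly bounded on this set, and (5.6) holds on the contour. So the kernel is at most $Ch^{-2}\exp(-h^\kappa d(x,y)/\sqrt{r+h^2})$. This proves localization and (5.1).

*Step 3: accuracy.* Let $v$ be a node, $G=G_z(\cdot,v)$, $|\arg z|\le3\pi/4$ and $|z|\ge c$. By (5.6) and (3.1), $\|G\|_z^2\le C|z|^{-1/2}$.

In each cell $G''=z\varrho G$. Hence $e=G-\mathcal IG$ satisfies $\mathcal E(e)=-z\langle G,\bar e\rangle$, and $\|e\|_2^2\preceq h^2\mathcal E(e)$. It follows that
$$\|e\|_z^2\preceq h^2|z|^{1/2}(1+h^2|z|).$$
By Céa's lemma, $e_v=(G_z-G_z^h)(\cdot,v)$ obeys the same bound. By Galerkin orthogonality, so does $(G_z-G_z^h)(v,v')=a_z(e_v,e_{v'})$.

Multiply by $e^{zr}$ or by $e^{zr}/z$, and integrate along the contour formed by the rays $\arg z=\pm3\pi/4$ and the arc $|z|=1/r$. For nodes $v,v'$ and $h^2\le r\le2T$ we obtain
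$$(\bar p_r-p_r)(v,v')\preceq h^2r^{-3/2},\qquad\int_0^r(\bar p_s-p_s)(v,v')\,ds\preceq h^2r^{-1/2}.\tag{5.7}$$

For $0\le\xi\le1$ and $i\le\rho\le i+2$, the expansion $\log\mathsf R(\xi)=-\xi+O(\xi^3)$ gives
$$|\mathsf R(\xi)^i\mathsf B(\xi)^a-e^{-\rho\xi}|\le C\xi e^{-\rho\xi/2}.\tag{5.8}$$
So for $r\ge h^2$ the discrete kernels differ from $\bar p_r$ by at most $C\tau r^{-3/2}$. Combine this with (5.7), and with (5.5) in both variables. The discrete kernels then differ from $\tilde p_r$ by $\preceq h^2r^{-3/2}$ everywhere, which gives (5.3). For $r<h^2$, (5.3) follows from (5.1).

Finally, (5.3) gives $\|p^h_{t,s}(y,\cdot)\|_1\le C+Ch^{-1/2}\vartheta(r)^2\le Cr^{-1/4}$. This completes (5.4). ∎

The next lemma is the cancellation behind (1.2). Without the time integral, or with absolute values inside it, only first-order accuracy would be available.

**Lemma 5.2.** *For all $t\le T$ and all $y$,*
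$$\int_0^t\Big(\sum_v\phi_v(y)\|p^h_{t,s}(v,\cdot)\|_2^2-\|\tilde p_{t-s}(y,\cdot)\|_2^2\Big)ds\preceq\frac{h^2}{L(t)}.$$

*Proof.* For $t\le h^2$ both terms contribute $O(h)$, by (5.4). Let $t>h^2$ and put $Q=\int_0^tp_{2s}\,ds$. The second term contributes $Q(y,y)+O(\sqrt\epsilon)$.

The Crank–Nicolson symbols satisfy $1-\mathsf R(\xi)^2=2\xi\mathsf B(\xi)^2$. Therefore
$$\tau\sum_{i<n}\mathsf R(\tau\lambda)^{2i}\mathsf B(\tau\lambda)^2=\frac{1-\mathsf R(\tau\lambda)^{2n}}{2\lambda}=\frac{1-e^{-2t\lambda}}{2\lambda}+O(\tau e^{-t\lambda}),$$
where $n=\lfloor t/\tau\rfloor$ and the last step uses (5.8). By (5.7), for nodes $v,v'$,
$$\int_0^t\langle p^h_{t,s}(v,\cdot),p^h_{t,s}(v',\cdot)\rangle\,ds-Q(v,v')\preceq h^2/\sqrt t.\tag{5.9}$$

It remains to compare $\sum_v\phi_v(y)Q(v,v)$ with $Q(y,y)$, for $y$ in a cell $[v,w]$. In the interior of each edge,
$$-\partial_x^2Q(\cdot,x')=\tfrac12\delta_{x'}-\tfrac12p_{2t}(\cdot,x')\,m .$$
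By (3.3), $Q$ is uniformly Lipschitz. On the edge containing the cell, put $Q_0(x,x')=Q(x,x')+\frac14|x-x'|$. Then $\partial_x^2Q_0=\frac12\varrho\,p_{2t}$.

By (3.3), $Q_0(y,y)$ differs from the bilinear interpolant of $Q_0$ by $\preceq h^2/\sqrt t$. The difference between $\sum_v\phi_v(y)Q_0(v,v)$ and that interpolant equals
$$\phi_v(y)\phi_w(y)\big(\psi(v)-\psi(w)\big),\qquad\psi=Q_0(\cdot,v)-Q_0(\cdot,w).$$
Here $|\psi|\le Ch$. By (5.5) and localization, $\psi''$ has total variation $\preceq h/\sqrt t$. Applying (3.3) on the whole edge gives $\psi'\preceq h/\sqrt t$. Since $Q_0=Q$ on the diagonal, the lemma follows. ∎

We also need an inverse inequality. Every $f$ in $\mathbb S$ or $\mathbb V_h$ satisfies $\mathcal E(f)\le\epsilon^{-2}\|f\|_2^2$. So $|f|\ge\|f\|_\infty/2$ on an interval of length $\epsilon^3$, and $\|f\|_\infty\le C\epsilon^{-3/q}\|f\|_q$. Taking $q$ large, we obtain for random $f$:
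$$\sup_y\|f(y)\|_{L^q(\Omega)}\preceq a\ \text{ for all }q\quad\Longrightarrow\quad\big\|\,\|f\|_\infty\big\|_{L^q(\Omega)}\preceq a\ \text{ for all }q.\tag{5.10}$$

### 5.2. Proof of Proposition 4.2

*Step 1: bounded coefficients.* Fix $\chi\in C_b^\infty(\mathbb R)$ with $\chi(a)=a$ on $[-1,1]$ and $|\chi(a)|\le|a|$. For $K\ge1$, compose $b,g,f$ with $K\chi(\cdot/K)$.

By Burkholder's inequality, (3.2), (5.4) and Gronwall's lemma, all pointwise moments of $u$ and $U$ are $\preceq1$, with or without this cutoff. Hence, evaluated along the solutions, the cutoff changes $b,g,f$ by $\preceq K^{-n}$ in every $L^q(\Omega)$, for every $n$. The same Gronwall argument shows that $u$ and $U$ change by $\preceq K^{-n}$. For $U$, use that $\sqrt{\mathcal I[g^2(U)]}$ is a weighted Euclidean norm of the nodal values of $g(U)$.

For $K=h^{-1/j}$ with $j$ fixed, the two expectations in the theorem therefore change by at most $h^2$, once $h$ is small. Let $j=j(h)$ tend to infinity slowly enough. Then $K\preceq1$, and (4.2) holds.

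*Step 2: truncation of the graph.* Let $\omega=1$ on the bounded edges. On each half-line, solve $\omega''=\varrho\,\omega$ with $\omega(0)=1$ and $\omega'(0)=0$. Then $\mathcal L\omega\le\omega$.

The function $\zeta=\omega'/\omega\ge0$ solves $\zeta'=\varrho-\zeta^2$. By Assumption 2.1, $\zeta\le C\sqrt R$ up to the cut. At the cut, therefore,
$$\log\omega=\int\zeta\ \ge\ \frac{\int\zeta^2}{C\sqrt R}\ \ge\ \frac{R-C\sqrt R}{C\sqrt R},$$
so $\omega\ge h^{-4}$ there for small $h$. The diffusion started at $x$ thus reaches a cut before time $T$ with probability at most $e^Th^4\omega(x)$.

The heat kernels of $\Gamma$ and $\Gamma^R$ both dominate the kernel killed at the cuts. Their difference therefore has $L^1$ norm at most $Ch^4\omega(x)$, and squared $L^2$ norm at most $Ct^{-1/2}h^4\omega(x)$.

Let $u^R$ solve (1.1) on $\Gamma^R$, extended by zero, and put $\delta(t,x)=\mathbb E|u-u^R|^2(t,x)$. Then, with $a\preceq1$,
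$$\delta(t,x)\le ah^4\omega(x)+C\int_0^t(t-s)^{-1/2}S_{t-s}\delta(s,\cdot)(x)\,ds .$$
This also holds outside $\Gamma^R$, where $h^4\omega\ge1$. Since $S_t\omega\le e^t\omega$, Gronwall's lemma gives $\delta\preceq h^4\omega$.

*Step 3: smoothing.* The spectral theorem and (3.2) give $\|p_{r+\epsilon}(y,\cdot)-p_r(y,\cdot)\|_2\le Cr^{-1/4}\min\{1,\epsilon/r\}$. Hence
$$\int_0^T\|\tilde p_r(y,\cdot)-p_r(y,\cdot)\|_2^2\,dr\le C\sqrt\epsilon .$$
Also $\|S_\epsilon u_0-u_0\|_\infty\preceq\sqrt\epsilon$, by localization. Gronwall's lemma gives $\sup_x\|u^R(T,x)-\tilde u_T(x)\|_{L^2(\Omega)}\preceq\epsilon^{1/4}=h^2$.

By (4.2), Steps 2 and 3 change $\mathbb E\varphi$ by $\preceq h^2$. ∎

## 6. Regularity of the Kolmogorov function

**Proof of Proposition 4.3.** Write $\Lambda=L(T-t)$ and $\tilde u_r=\tilde u_r^{t,w}$.

*Step 1: direct estimates.* For $k\in\mathbb S$, put $[k]_\theta=\sup_{0\le r\le T}L(r)^\theta\|S_rk\|_\infty$. Thus $[k]_0=\|k\|_\infty$ and $[\tilde p_r^x]_1\le C$. We claim that if $\theta_i\ge0$ and $\theta=\sum\theta_i\le1$, then
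$$\big\|\,\|D_w^n\tilde u_r[k_1,\dots,k_n]\|_\infty\big\|_{L^q(\Omega)}\preceq L(r-t)^{-\theta}\prod_i[k_i]_{\theta_i}.\tag{6.1}$$

Normalize $[k_i]_{\theta_i}=1$ and use induction on $n$. The variation $\eta$ solves the mild equation with coefficients $b'(\tilde u)\eta+P$ and $g'(\tilde u)\eta+P'$. Its initial value is $k_1$ if $n=1$, and zero otherwise. The terms $P,P'$ are sums of products of lower variations with bounded factors, so their moments are $\preceq L(r-t)^{-\theta}$.

For $\theta\le1$ we have $\int_0^r(r-s)^{-1/2}L(s)^{-2\theta}ds\preceq L(r)^{-2\theta}$. By Burkholder's inequality and (5.4), $\phi(r)=\sup_y\|\eta_r(y)\|^2_{L^q(\Omega)}$ satisfies
$$\phi(r)\le aL(r-t)^{-2\theta}+C\int_t^r(r-s)^{-1/2}\phi(s)\,ds,\qquad a\preceq1 .$$
Gronwall's lemma and (5.10) prove (6.1).

The chain rule now gives, for every $n$,
$$\|w\mapsto\mathbb E\Theta(\tilde u_r^{t,w})\|_{C^n}\preceq\|\Theta\|_{C^n},\qquad\|D^a\mathcal K(t,\cdot)[k_1,\dots,k_a]\|_{C^n}\preceq\Lambda^{-\theta}\prod_i[k_i]_{\theta_i}.\tag{6.2}$$
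In particular, $\|\mathcal K_1(t,\cdot\,;x)\|_{C^n}\preceq\Lambda^{-1}$.

*Step 2: an integrated bound.* Let $\xi$ be a white noise on $(\Gamma^R,m)$, and let $|\varsigma|\le1$ be a measurable function. Put
$$k=\int\tilde p_0^x\,\xi(dx),\qquad k'=\int\varsigma(x)\tilde p_0^x\,\xi(dx).$$
Then $\int\varsigma\,\mathcal K_2\,dm=\mathbb E_\xi D^2\mathcal K[k,k']$.

The variables $S_rk(y)$ and $S_rk'(y)$ are Gaussian with variance at most $C/L(r)$. Their suprema over $y$ decrease in $r$, so dyadic values of $r+\epsilon$ suffice to control $[\cdot]_{1/2}$. By (5.10), all moments of $[k]_{1/2}$ and $[k']_{1/2}$ are $\preceq1$.

Apply (6.2), and choose $\varsigma$ to be the sign of the integrand below. For $j=1,2$, all $w$ and all $l_i\in\mathbb S$, we get
$$\int\big|D^n\mathcal K_j(t,w;x)[l_1,\dots,l_n]\big|\,m(dx)\preceq\Lambda^{-1}\prod_i\|l_i\|_\infty.\tag{6.3}$$

*Step 3: pointwise bounds.* Put $F_1=b$, $F_2=g^2/2$ and $k(r)=S_{r-t}k$. Apply (4.5) to the process $\tilde u_r+k(r)$:
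$$\mathcal K(t,w+k)=\mathbb E\varphi(\tilde u_T+k(T))+\sum_{j=1}^2\mathbb E\int_t^T\!\!\!\int\mathcal K_j(r,\tilde u_r+k(r);x)\big[F_j(\tilde u_r+k(r))-F_j(\tilde u_r)\big](x)\,m(dx)\,dr .$$
Differentiating $a$ times at $k=0$ gives
$$D^a\mathcal K(t,w)[k_1,\dots,k_a]=\mathbb E\,D^a\varphi(\tilde u_T)[k_1(T),\dots,k_a(T)]+\int_t^T\mathbb E\,\Theta_r(\tilde u_r)\,dr,\tag{6.4}$$
where
$$\Theta_r(w)=\sum_{j=1}^2\ \sum_{\emptyset\ne I\subset\{1,\dots,a\}}\int F_j^{(|I|)}(w(x))\prod_{i\in I}k_i(r,x)\;D^{a-|I|}\mathcal K_j(r,w;x)\big[(k_i(r))_{i\notin I}\big]\,m(dx).$$

Take $k_1=\tilde p_0^y$, and take the other $k_i$ of the form $\tilde p_{r_i}^{x_i}$ with $r_i\le t$. Then $\|k_i(r)\|_1\preceq1$ and $\|k_i(r)\|_\infty\preceq1/L(r-t)$. By (4.3) and (6.2), the first term of (6.4) has $C^n$ norm $\preceq\Lambda^{1-a}\pi_t(y)$.

For $a=2$, (6.3) gives $\|\Theta_r\|_{C^n}\preceq L(r-t)^{-2}L(T-r)^{-1}$. The time integral of this bound is $\preceq\Lambda^{-1}$. By (6.2),
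$$\|D^2\mathcal K(t,\cdot)[k_1,k_2]\|_{C^n}\preceq\Lambda^{-1}(1+\pi_t(y)).\tag{6.5}$$
In particular, $\|\mathcal K_j(r,\cdot\,;x)\|_{C^n}\preceq L(T-r)^{-1}(1+\pi_r(x))$ for $j=1,2$.

For $a=3$, use this pointwise bound in $\Theta_r$. Integrate one factor $k_i(r)$ with $i\in I$, and bound the other two in supremum norm. We have $\|\pi_r\|_1\preceq1$ and $\|\pi_r\|_\infty\preceq1/L(T-r)$. Since one of $L(r-t)$ and $L(T-r)$ is at least $\Lambda/\sqrt2$,
$$\int|k_i(r)|(1+\pi_r)\,dm\preceq\Lambda^{-1}.$$
Thus $\|\Theta_r\|_{C^n}\preceq\Lambda^{-1}L(r-t)^{-2}L(T-r)^{-1}$, and
$$\|D^3\mathcal K(t,\cdot)[k_1,k_2,k_3]\|_{C^n}\preceq\Lambda^{-2}(1+\pi_t(y)).$$
Together with (6.5) and Step 1, this proves the proposition. ∎

## 7. Error analysis of the finite element approximation

### 7.1. Decorrelation

An $\mathcal F_s$-measurable random variable $Z$ is *regular at time $s$* if
$$|Z|\preceq1\qquad\text{and}\qquad\|Z-\mathbb E[Z\mid\mathcal F_r]\|_{L^2(\Omega)}\preceq L(s-r)^{1/2}\quad\text{for }0\le r\le s .$$
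Products of regular variables are regular.

For $r\le s\le t$, Burkholder's inequality, (5.1) and (5.10) show that $\|Y_{t,s}-Y_{t,r}\|_\infty$ and $\|U_{t,s}-U_{t,r}\|_\infty$ have moments $\preceq L(s-r)^{1/2}$. Hence $\Theta(Y_{t,s},U_{t,s},U_s)$ is regular at time $s$ whenever $\|\Theta\|_{C^1}\preceq1$.

**Lemma 7.1.** *Let $Z$ be regular at time $s$. Let $M=M_0+\int_0^s\!\int k_r(x)\,\mathcal N(dr,dx)$, where $M_0$ and $k$ are deterministic and $\|k_r\|_{(s-r)}\preceq\omega(r)$. Then*
$$\mathbb E[ZM]\preceq|M_0|+\|\omega\|_{L^2(0,s)},\qquad\mathbb EM^2\preceq M_0^2+\int_0^s\frac{\omega(r)^2}{L(s-r)}\,dr .$$

*Proof.* The drift part of $M$ is $\preceq\|\omega\|_{L^1}$. The second bound then follows from Itô's isometry.

For the first bound, split $[0,s]$ into $O(\log(1/h))$ intervals, on each of which $L(s-r)$ is comparable to a constant $L_j$. The martingale increment over such an interval has $L^2(\Omega)$ norm $\preceq L_j^{-1/2}\|\omega\|_{L^2}$. It is orthogonal to the conditional expectation of $Z$ at the left endpoint, and the rest of $Z$ has norm $\preceq L_j^{1/2}$. Summing over the intervals proves the bound. ∎

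**Lemma 7.2.** *Let $Z$ be regular at time $s\le t$, let $\|F\|_{C^2}\preceq1$, and let $v$ be a node. Then*
$$\mathbb E\big[Z\big(F(U_{t,s}(v))-F(Y_{t,s}(y))\big)\big]\preceq h+d(v,y),\tag{7.1}$$
$$\mathbb E\big[Z\big(F(U_s(v))-F(Y_{t,s}(y))\big)\big]\preceq h+d(v,y)+L(t-s),\tag{7.2}$$
$$\mathbb E\big[Z\,\Delta_{t,s}F(y)\big]\preceq h^2/L(t-s).\tag{7.3}$$

*Proof.* Expand $F$ to first order at $Y_{t,s}(y)$. The variable $ZF'(Y_{t,s}(y))$ is regular.

For (7.1) and (7.2), let $D$ be the right side and $M$ the difference of the two arguments of $F$. By (5.2) and (5.3), Lemma 7.1 applies with $\omega(r)=\min\{1,D/L(s-r)\}$.

The constant $M_0$ is the integral of $u_0$ against a kernel with integral zero. That kernel has $L^1$ norm $\preceq\omega(0)$ and is localized at distance $L(s)+D$ from $y$. Since $u_0$ is Lipschitz, $M_0\preceq D$. Both the linear term and the quadratic remainder are therefore $\preceq D$.

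For (7.3), the linear term involves
$$M=\sum_v\phi_v(y)U_{t,s}(v)-Y_{t,s}(y)=U_{t,s}(y)-Y_{t,s}(y).$$
By (5.3), we may take $\omega(r)=\vartheta(t-r)^2$, so $\|\omega\|_{L^2(0,s)}\le h^2/L(t-s)$. As above, $M_0\preceq\vartheta(t)^2(L(t)+h)\le2h^2/L(t)$.

The remainder involves $M=U_{t,s}(v)-Y_{t,s}(y)$ with $d(v,y)\le h$. Here $\omega(r)=\vartheta(t-r)$ and $M_0\preceq h$. Therefore
$$\mathbb EM^2\preceq h^2+\int_0^s\frac{h^2\,dr}{L(t-r)^2L(s-r)}\preceq\frac{h^2}{L(t-s)}.\qquad∎$$

### 7.2. Proof of Proposition 4.4

Fix $t$ and $y$, and abbreviate $L=L(t-s)$ and $\vartheta=\vartheta(t-s)$. Put
$$\Psi_s=\Psi(Y_{t,s},U_{t,s}),\qquad\psi_s(x)=D\Psi[\mathbf k_{s,x}],\qquad\chi_s(x)=D^2\Psi[\mathbf k_{s,x},\mathbf k_{s,x}],$$
with the derivatives evaluated at $(Y_{t,s},U_{t,s})$.

Let $M^v_s=U_{t,s}(v)$, with kernel $k^v=p^h_{t,s}(v,\cdot)$. Let $M^*_s=Y_{t,s}(y)$, with kernel $k^*=\tilde p_{t-s}(y,\cdot)$. For each such pair $(M,k)$, Itô's formula gives
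$$\frac d{ds}\mathbb E[\Psi_sF(M_s)]=\sum_{j=0}^2\int k(x)^j\,\mathbb E\big[Z_s^j(x)F^{(j)}(M_s)\big]\,m(dx),\tag{7.4}$$
where
$$Z^0=\psi\mathfrak b+\tfrac12\chi\sigma,\qquad Z^1=\Psi\mathfrak b+\psi\sigma,\qquad Z^2=\tfrac12\Psi\sigma .$$
By admissibility and $\|\mathbf k_{s,x}\|_\infty\preceq1/L$, the variables $LZ_s^0(x)$, $Z_s^1(x)$ and $Z_s^2(x)$ are regular at time $s$. In particular, (7.4) is $\preceq1/L$.

Average (7.4) over $v$ with the weights $\phi_v=\phi_v(y)$, and subtract (7.4) for $M^*$. The $j$-th term splits as
$$\begin{aligned}\sum_v\phi_v(k^v)^jF^{(j)}(M_s^v)-(k^*)^jF^{(j)}(M_s^*)={}&\sum_v\phi_v\big((k^v)^j-(k^*)^j\big)\big(F^{(j)}(M_s^v)-F^{(j)}(M_s^*)\big)\\&+(k^*)^j\,\Delta_{t,s}F^{(j)}(y)\\&+\Big(\sum_v\phi_v(k^v)^j-(k^*)^j\Big)F^{(j)}(M_s^*).\end{aligned}$$
The first and third lines vanish for $j=0$. The contributions to (7.4) are bounded as follows.

- *First line.* By Lemma 5.1, $\|(k^v)^j-(k^*)^j\|_1\preceq\vartheta L^{1-j}$. With (7.1), the contribution is $\preceq h^2/L^2$.
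- *Second line.* By (7.3), the contribution is $\preceq L^{-1}\cdot h^2/L$ for each $j$.
- *Third line, $j=1$.* Since $\sum_v\phi_vk^v=p^h_{t,s}(y,\cdot)$, (5.3) bounds the contribution by $\preceq h^2/L^2$.

We have $\int_0^tL^{-2}ds\preceq1$, and the initial term $\Psi_0\Delta_{t,0}F(y)$ is $\preceq h^2/L(t)$ by (7.3). It remains to bound the third line for $j=2$, namely
$$\mathcal T=\int_0^t\!\!\int\gamma_s(x)\,\mathcal B(s,x)\,m(dx)\,ds,$$
where
$$\gamma_s=\sum_v\phi_v(k^v)^2-(k^*)^2,\qquad\mathcal B(s,x)=\tfrac12\mathbb E\big[\Psi_sF''(M_s^*)\sigma_s(x)\big].$$
The identity
$$\gamma_s=\sum_v\phi_v(k^v-k^*)^2+2k^*\big(p^h_{t,s}(y,\cdot)-k^*\big)$$
and Lemma 5.1 give $\|\gamma_s\|_1\preceq\vartheta^2/L$. Moreover, $\gamma_s$ is localized at distance $L+h$ from $y$.

By (7.2) applied to $g^2$, replacing $\sigma_s(x)$ by $g^2(M_s^*)$ changes $\mathcal B(s,x)$ by $\preceq h+d(x,y)+L$. Next apply (7.4) with $F''g^2$ in place of $F$. Replacing $s$ by $t$ then changes the result by $\preceq\int_s^tL(t-r)^{-1}dr\le2L$. Thus
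$$\mathcal B(s,x)-\mathcal B_*\preceq h+d(x,y)+L,\qquad\mathcal B_*=\tfrac12\mathbb E\big[\Psi_t\,(F''g^2)(Y_t(y))\big]\preceq1 .$$

The constant $\mathcal B_*$ depends on neither $s$ nor $x$, so Lemma 5.2 applies to its contribution. Since $\vartheta^2(L+h)/L\le2h^2/L^2$, we conclude that
$$\mathcal T\preceq\Big|\int_0^t\!\!\int\gamma_s\,dm\,ds\Big|+\int_0^t\frac{h^2}{L^2}\,ds\preceq\frac{h^2}{L(t)}.\qquad∎$$

### 7.3. Sharpness

**Remark 7.3.** The exponent $2$ cannot be increased. Take the circle of length $2\pi$ with $\varrho=1$ and a uniform mesh. Let $b=g=0$, $u_0=\cos x$ and $\varphi(w)=\int w\cos x\,dx$. Then $P_hu_0$ is an eigenfunction of $-\mathcal L_h$ with eigenvalue
$$\frac6{h^2}\,\frac{1-\cos h}{2+\cos h}=1+\frac{h^2}{12}+O(h^4).$$
The error is therefore $\pi Te^{-T}h^2/12+O(h^4)$ in absolute value.

**Remark 7.4.** Nodal evaluation of nonlinear observables is needed. Let $\Gamma$ be compact, with $b=0$, $g=1$ and $u_0=0$. For $y$ in a cell $J=[v,w]$, (5.9) and the decomposition $Q=Q_0-\frac14|x-x'|$ give
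$$\operatorname{Var}U^N(y)=\operatorname{Var}u(T,y)-\tfrac12|J|\,\phi_v(y)\phi_w(y)+O(h^{2-\kappa}).$$
Hence $\mathbb E\|u(T)\|_2^2-\mathbb E\|U^N\|_2^2\ge ch$. By Theorem 4.1, the same numerical solution gives an error $O(h^{2-\kappa})$ when $\|U^N\|_2^2$ is replaced by $\int\mathcal I[(U^N)^2]\,dm$.

## References

[AB18] M. Arioli, M. Benzi. A finite element method for quantum graphs. *IMA J. Numer. Anal.* 38 (2018).

[AGK25] L. Anzeletti, M. Gerencsér, H. Kremp. Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise. Preprint, 2025.

[AL16] A. Andersson, S. Larsson. Weak convergence for a spatial approximation of the nonlinear stochastic heat equation. *Math. Comp.* 85 (2016).

[BD18] C.-E. Bréhier, A. Debussche. Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. *J. Math. Pures Appl.* 119 (2018).

[BKKS24] D. Bolin, M. Kovács, V. Kumar, A. Simas. Regularity and numerical approximation of fractional elliptic differential equations on compact metric graphs. *Math. Comp.* 93 (2024).

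[Br22] C.-E. Bréhier. Analysis of a modified Euler scheme for parabolic semilinear stochastic PDEs. Preprint, 2022.

[BRSV08] A. Beskos, G. Roberts, A. Stuart, J. Voss. MCMC methods for diffusion bridges. *Stoch. Dyn.* 8 (2008).

[CF19] S. Cerrai, M. Freidlin. Fast flow asymptotics for stochastic incompressible viscous fluids in $\mathbb R^2$ and SPDEs on graphs. *Probab. Theory Related Fields* 173 (2019).

[CGMS81] I. Christie, D. Griffiths, A. Mitchell, J. Sanz-Serna. Product approximation for non-linear problems in the finite element method. *IMA J. Numer. Anal.* 1 (1981).

[CJK19] D. Conus, A. Jentzen, R. Kurniawan. Weak convergence rates of spectral Galerkin approximations for SPDEs with nonlinear diffusion coefficients. *Ann. Appl. Probab.* 29 (2019).

[CKS26] J. Cui, M. Kovács, D. Sheng. A regularized truncated finite element method for degenerate parabolic stochastic PDE on non-compact graph. arXiv:2604.11115.

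[CLS26] J. Cui, G. Li, D. Sheng. Asymptotic preservation of an exponential Euler method under Hamiltonian fast advection with multiple critical points. arXiv:2609.23045.

[CS24] J. Cui, D. Sheng. Asymptotic-preserving approximations for stochastic incompressible viscous fluids and SPDEs on graph. arXiv:2404.09168.

[CT73] J.-M. Combes, L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.* 34 (1973).

[Da89] E. B. Davies. *Heat Kernels and Spectral Theory.* Cambridge University Press, 1989.

[DD74] J. Douglas, T. Dupont. Galerkin approximations for the two point boundary problem using continuous, piecewise polynomial spaces. *Numer. Math.* 22 (1974).

[De11] A. Debussche. Weak approximation of stochastic partial differential equations: the nonlinear case. *Math. Comp.* 80 (2011).

[DG01] A. Davie, J. Gaines. Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. *Math. Comp.* 70 (2001).

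[DGK24] A. Djurdjevac, M. Gerencsér, H. Kremp. Higher order approximation of nonlinear SPDEs with additive space-time white noise. Preprint, 2024.

[Gy99] I. Gyöngy. Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II. *Potential Anal.* 11 (1999).

[HJK16] M. Hefter, A. Jentzen, R. Kurniawan. Weak convergence rates for numerical approximations of stochastic partial differential equations with nonlinear diffusion coefficients in UMD Banach spaces. Preprint, 2016.

[JK09] A. Jentzen, P. Kloeden. Overcoming the order barrier in the numerical approximation of stochastic partial differential equations with additive space-time noise. *Proc. R. Soc. A* 465 (2009).

[KS21] M. Kovács, E. Sikolya. Stochastic reaction–diffusion equations on networks. *J. Evol. Equ.* 21 (2021).

[Wa86] J. Walsh. An introduction to stochastic partial differential equations. Lecture Notes in Math. 1180, Springer, 1986.

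[Wa05] J. Walsh. Finite element methods for parabolic stochastic PDE's. *Potential Anal.* 23 (2005).
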